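\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{theorem}
\usepackage[colorlinks]{hyperref}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hspace*{\fill}$\square$}
\newenvironment{proof}{\begin{trivlist}\item\textsc{Proof:}}{\qed\end{trivlist}}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\newcommand{\spc}{\vspace{\baselineskip}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
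\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\newcommand{\blankfoot}[1]{\xdef\@thefnmark{}\@footnotetext{#1}}
\makeatother

\title{Subquotients of homeomorphism groups and Arhangel'skii's problem
  on free topological groups of metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\blankfoot{\emph{Keywords:} variety of topological groups, free
  topological group, sequential continuity, extension of automorphisms,
  submeasure, $k$-group}
\blankfoot{\emph{MSC:} 22A05, 54H11, 54H15, 03E55}

\begin{abstract}
  We give an intrinsic description of the variety of topological groups
  generated by the free topological groups of metrizable spaces.
  Arhangel'skii asked in 1981 whether this variety contains every
  topological group, and we deduce that it does if and only if there is
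  no submeasurable cardinal.  In particular, the answer is positive in
  the constructible universe, while a negative answer is equiconsistent
  with a measurable cardinal.  We also construct, in ZFC, a group of
  weight~$\aleph_{1}$ that is not a subgroup of any $g$-sequential
  group.  This answers a question of Uspenskij.
\end{abstract}

\section{Introduction}

A \emph{variety} of topological groups is a class closed under products,
subgroups and quotients.  Every topological group is a quotient of the
free topological group~$F(X)$ of some Tychonoff space~$X$, and every
Tychonoff space embeds in a product of metrizable spaces.  In 1981
Arhangel'skii asked whether the variety~$\V$ generated by the
groups~$F(M)$, with $M$~metrizable, is the class of all topological
groups (see~\cite{UspRVM}).  Forty years later Uspenskij~\cite{UspRVM}
showed that the answer is negative if there is a real-valued measurable
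cardinal.  As far as we know, it has remained open whether a large
cardinal is needed for this, and so whether a positive answer is
consistent.

The problem is closely tied to sequential continuity.  A topological
group is \emph{$g$-sequential} if every sequentially continuous
homomorphism from it to a topological group is continuous, and all such
groups belong to~$\V$.  The obstruction to a large product being
$g$-sequential is a certain kind of large cardinal.  This phenomenon goes
back to Mazur~\cite{Mazur} and was studied by Hu\v{s}ek~\cite{Husek} and
by Balcar and Hu\v{s}ek~\cite{BalHus}.  We call these cardinals
\emph{submeasurable}; they are the $g$-sequential cardinals
of~\cite{UspRVM}, and they include the real-valued measurable ones.
Uspenskij proved that the unitary group of a Hilbert space and the
homeomorphism group of a Tychonoff cube are $g$-sequential exactly when
their weight is not submeasurable.  He left open the question of whether,
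in the absence of submeasurable cardinals, every topological group is a
subgroup of a $g$-sequential group.  If this were so, Arhangel'skii's
problem would have a positive solution under the same hypothesis.

In this paper we settle both questions, and the answers point in opposite
directions.  All of the following are theorems of ZFC.
\begin{itemize}
\item A topological group whose character is not submeasurable is a
  quotient of a subgroup of a single group~$F(M)$, where $M$~is a
  topological sum of convergent sequences (Theorem~\ref{thm:single}).
\item A topological group~$G$ belongs to~$\V$ if and only if
  \[
  m \set{h \in G}{h^{-1}gh \notin V} \longrightarrow 0
  \qquad \text{as $g \to 1$}
  \]
  for every neighbourhood~$V$ of the identity and every continuous
  submeasure~$m$ defined on all subsets of~$G$
  (Theorem~\ref{thm:variety}).
\item The variety~$\V$ contains all topological groups if and only if
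  there is no submeasurable cardinal.  This holds in the constructible
  universe, and its failure is equiconsistent with the existence of a
  measurable cardinal (Theorem~\ref{thm:threshold} and
  Corollary~\ref{cor:answer}).
\item There is a group of weight~$\aleph_{1}$ that embeds in no
  $g$-sequential group, nor even in a product of $k$-groups in the sense
  of Noble~\cite{Noble} (Theorem~\ref{thm:subgroup}).
\end{itemize}

Our approach has a parallel in the work of Dolinka, Gray, McPhee, Mitchell
and Quick~\cite{DGMMQ} on the endomorphism monoid of the random graph.
They build the random graph around an arbitrary countable graph so that
every automorphism extends~\cite[Lemma~3.5]{DGMMQ}.  They then obtain a
prescribed group as a Sch\"{u}tzenberger group, by restricting to the
embedded graph certain maps that stabilise it; the extension lemma is what
makes the restriction homomorphism
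surjective~\cite[Proposition~3.13]{DGMMQ}.  Extension of automorphisms is
also a familiar way to embed one topological group in
another~\cite{UspMin}, but there the extensions must be chosen to respect
composition.  Passing to a subquotient makes no such demand, and this
is the freedom that we exploit.  We surround an arbitrary compact space by
a torus and extend its homeomorphisms one at a time.  The restriction
homomorphism must now be open as well as surjective, and for a topology
that may be finer than the usual one.  We achieve this in
Section~\ref{sec:extend} with a version of Klee's shearing
trick~\cite{Klee} in which every coordinate is controlled separately.

Section~\ref{sec:variety} contains the description of~$\V$.  The
necessity of our condition adapts to submeasures the idea of averaging
seminorms against a measure, which is due to Uspenskij~\cite{UspRVM}; the
main new point is its sufficiency.  In Section~\ref{sec:subgroups} we show
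that the passage to a quotient cannot be avoided.  One step there is
borrowed from Raynaud's proof~\cite{Raynaud} that $c_{0}$~has no uniform
embedding into a stable Banach space.

Some natural questions are not answered here.  We have no intrinsic
description of the subgroups of $g$-sequential groups to set beside
Theorem~\ref{thm:variety}.  Also, the group of
Theorem~\ref{thm:subgroup} is far from soluble, whereas every abelian
topological group embeds in a product of metrizable groups.  We do not
know whether there is a soluble example.

\section{Preliminaries}
\label{sec:prelims}

We begin by fixing our conventions and collecting the facts about
sequential continuity and submeasures that will be needed.  The results of
this section are known or are variants of standard arguments
(compare~\cite{BalHus,UspRVM}), but the proofs are short and we include
them.

\spc

All topological groups are Hausdorff and maps are written on the left.
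Subgroups carry the subspace topology and need not be closed.  A
\emph{quotient} of a topological group is its image under an open
continuous homomorphism, and a \emph{subquotient} is a quotient of a
subgroup.  An open surjection remains open when it is restricted to the
full preimage of a subgroup, so a subquotient of a quotient of~$G$ is a
subquotient of~$G$.  The \emph{character} of~$G$ is the least cardinality
of a base of neighbourhoods of the identity.  The \emph{free topological
group}~$F(X)$ of a Tychonoff space~$X$ contains~$X$ as a subspace, is
generated by~$X$, and has the property that each continuous map from~$X$
to a topological group extends to a continuous homomorphism.

A \emph{seminorm} on a group~$G$ is a function
$p \colon G \to [0,\infty)$ such that $p(1) = 0$, \ $p(g^{-1}) = p(g)$ and
$p(gh) \leq p(g) + p(h)$.  We use the word in this sense even when $G$~is
a vector space.  For a topological group~$G$, let $\cP(G)$~be the set of
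continuous seminorms on~$G$ with values in~$[0,1]$.  We shall repeatedly
use the fact that every neighbourhood of the identity contains
$\set{g}{p(g) < 1}$ for some $p \in \cP(G)$; see
\cite[Theorem~8.2]{HewRos}.

Call a seminorm~$q$ on~$G$ \emph{sequentially continuous} if
$q(g_{n}) \to 0$ for every sequence $g_{n} \to 1$.  The family of these
seminorms is closed under sums, positive multiples and composition with
inner automorphisms.  The sets $\set{g}{q(g) < 1}$ therefore form a base
at the identity for a group topology, and we write~$G^{s}$ for~$G$ with
this topology.

\begin{lemma}
  \label{lem:seq}
  Let $G$~be a topological group and $M$~a metrizable space.
  \begin{enumerate}
  \item The topology of~$G^{s}$ refines that of~$G$ and has the same
    convergent sequences.  The group~$G^{s}$ is $g$-sequential, and
    $G^{s} = G$ if $G$~is $g$-sequential.
  \item The group~$F(M)$ is $g$-sequential.
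  \item Every $g$-sequential group is a quotient of the free topological
    group of a topological sum of convergent sequences.  In particular,
    it belongs to~$\V$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~Continuous seminorms are sequentially continuous, so the new
  topology refines the old one.  If $g_{n} \to g$ in~$G$, then
  $q(g^{-1}g_{n}) \to 0$ for all sequentially continuous~$q$, so
  $g_{n} \to g$ in~$G^{s}$.  If $\phi \colon G^{s} \to H$ is a
  sequentially continuous homomorphism, then $p \circ \phi$ is a
  sequentially continuous seminorm for each $p \in \cP(H)$, and hence
  $\phi$~is continuous.  Finally, the identity map $G \to G^{s}$ is
  sequentially continuous, so it is continuous when $G$~is
  $g$-sequential.

  (ii)~A sequentially continuous homomorphism on~$F(M)$ is continuous
  on~$M$.  It agrees with the continuous homomorphism extending its
  restriction to~$M$, because $M$~generates~$F(M)$.

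  (iii)~Let $G$~be $g$-sequential and let $X$~be the topological sum of
  copies of the space~$\omega+1$, one for each continuous map
  $\omega + 1 \to G$.  These maps define a continuous surjective
  homomorphism $\pi \colon F(X) \to G$.  Every convergent sequence
  of~$G$ lifts, together with its limit, to~$X$.  Thus the inverse of the
  continuous bijection $F(X)/\ker\pi \to G$ is sequentially continuous,
  and so continuous.
\end{proof}

A \emph{continuous submeasure} on a set~$\Lambda$ is a function~$m$ from
the set of \emph{all} subsets of~$\Lambda$ to~$[0,\infty)$ such that
$m(\emptyset) = 0$,
\[
m(S) \leq m(S \cup S') \leq m(S) + m(S')
\qquad \text{for all $S,S' \subseteq \Lambda$,}
\]
and $m(S_{n}) \to 0$ whenever $(S_{n})$~is a decreasing sequence with
empty intersection.  Its \emph{image} under a map
$j \colon \Lambda \to \Lambda'$ is the continuous submeasure
$S \mapsto m(j^{-1}S)$ on~$\Lambda'$.  A cardinal is \emph{submeasurable}
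if it carries a non-zero continuous submeasure that vanishes on
singletons.  Measurable and real-valued measurable cardinals are
submeasurable, and so is any cardinal greater than a submeasurable one.

If the sets~$S_{n}$ are pairwise disjoint, then
$m(S_{n}) \leq m(\bigcup_{k \geq n} S_{k}) \to 0$.  It follows that any
family of pairwise disjoint sets of positive submeasure is countable.

\begin{lemma}
  \label{lem:small}
  Let $m$~be a continuous submeasure on a set~$\Lambda$ whose cardinality
  is not submeasurable.  For each $\eps > 0$ there is a finite
  $\Lambda_{0} \subseteq \Lambda$ with
  $m(\Lambda \setminus \Lambda_{0}) < \eps$.
\end{lemma}

\begin{proof}
  The set $C = \set{\lambda}{m\{\lambda\} > 0}$ is countable.  The
  continuous submeasure $S \mapsto m(S \setminus C)$ vanishes on
  singletons, so $m(\Lambda \setminus C) = 0$.  If $C$~is the union of an
  increasing sequence of finite sets~$C_{n}$, then
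  $m(\Lambda \setminus C_{n}) \leq m(C \setminus C_{n}) \to 0$.
\end{proof}

We quote one result from set theory.  Suppose that some set carries a
proper $\sigma$-ideal which contains all singletons and is such that every
family of pairwise disjoint sets outside the ideal is countable.  Then the
least cardinality of such a set is weakly inaccessible, by Ulam's argument
(see~\cite[Chapter~10]{Jech}), and is measurable in an inner model, by a
theorem of Solovay~\cite{Solovay}.  The null sets of a non-zero continuous
submeasure vanishing on singletons form an ideal of this kind, and so we
have:

\begin{prop}
  \label{prop:large}
  If $\tau$~is submeasurable, then some cardinal $\kappa \leq \tau$ is
  weakly inaccessible and is measurable in an inner model.  In
  particular, $\aleph_{1}$~is not submeasurable. \qed
\end{prop}

Submeasures enter our argument through the following estimate.

\begin{lemma}
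  \label{lem:dominate}
  Let $E$~be a normed space and let $r$~be a bounded sequentially
  continuous seminorm on the additive group~$E^{\Lambda}$ with the
  product topology.  Let $B$~be the set of $u \in E^{\Lambda}$ with
  $\norm{u_{\lambda}} \leq 1$ for all~$\lambda$.  There is a continuous
  submeasure~$m$ on~$\Lambda$ such that, for each $\eps > 0$ and all
  sufficiently small $\delta > 0$,
  \[
  r(u) \leq \eps + m\set{\lambda}{\norm{u_{\lambda}} > \delta}
  \qquad \text{for all $u \in B$.}
  \]
\end{lemma}

\begin{proof}
  Let $m(S)$~be the supremum of~$r(u)$ over those $u \in B$ that vanish
  outside~$S$.  Then $m$~is finite and monotone and $m(\emptyset) = 0$.
  It is subadditive, since an element of~$B$ supported in $S \cup S'$ is
  the sum of one supported in~$S$ and one supported in~$S'$.  If the
  sets~$S_{n}$ decrease to~$\emptyset$ and $u^{(n)} \in B$ is supported
  in~$S_{n}$, then $u^{(n)} \to 0$ and so $r(u^{(n)}) \to 0$.  This holds
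  for every choice of the~$u^{(n)}$, and hence $m(S_{n}) \to 0$.

  In the same way, any sequence with
  $\sup_{\lambda} \norm{u^{(n)}_{\lambda}} \leq 1/n$ converges to~$0$.
  So, for sufficiently small~$\delta$, we have $r(u) \leq \eps$ whenever
  all coordinates of~$u$ have norm at most~$\delta$.  Now split an
  arbitrary $u \in B$ into its coordinates of norm at most~$\delta$ and
  the remaining ones.
\end{proof}

\section{Extending homeomorphisms}
\label{sec:extend}

For a compact Hausdorff space~$K$, the group $\Homeo K$ of its
homeomorphisms is a topological group under the topology of uniform
convergence.  Let $\T = \R/4\Z$ with its quotient metric, and identify the
interval~$[-1,1]$ with its isometric image in~$\T$.  For a set~$\Lambda$,
define
\[
A_{\Lambda} = \Homeo(\T^{\Lambda} \times \T^{\Lambda}).
\]
A basic neighbourhood of the identity in~$A_{\Lambda}$ is specified by
finitely many coordinates and a number $\eps > 0$.  It consists of the
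homeomorphisms that change each of these coordinates by less than~$\eps$
at every point.

Let $E$~be the Banach space of continuous real functions
on~$\T^{\Lambda}$.  Each $u \in E^{\Lambda}$ determines two \emph{shears},
\[
\sigma(u)(x,y) = \bigl( x, \, (y_{\lambda} + u_{\lambda}(x))_{\lambda} \bigr)
\qquad \text{and} \qquad
\sigma'(u)(x,y) = \bigl( (x_{\lambda} + u_{\lambda}(y))_{\lambda}, \, y \bigr),
\]
where $x,y \in \T^{\Lambda}$.  The maps
$\sigma,\sigma' \colon E^{\Lambda} \to A_{\Lambda}$ are homomorphisms.
They are continuous, because the two coordinates with index~$\lambda$ are
changed by at most~$\norm{u_{\lambda}}$.

Let $K$~be a non-empty closed subset of
$[0,1]^{\Lambda} \subseteq \T^{\Lambda}$.  For $f \in \Homeo K$ and
$\lambda \in \Lambda$, define the \emph{displacement}
\[
\Delta_{\lambda}(f) = \max_{x \in K} \, \lvert f(x)_{\lambda} - x_{\lambda} \rvert.
\]
Observe that $\Delta_{\lambda}(f^{-1}) = \Delta_{\lambda}(f) \leq 1$.  The
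next result is our counterpart of the extension lemma of~\cite{DGMMQ}.  It
does not assert that $f \mapsto \hat{f}$ is a homomorphism.

\begin{prop}
  \label{prop:extend}
  To each $f \in \Homeo K$ one can assign $\hat{f} \in A_{\Lambda}$ in
  such a way that
  \begin{enumerate}
  \item $\hat{f}(x,0) = (f(x),0)$ for all $x \in K$;
  \item for each neighbourhood~$W$ of the identity in~$A_{\Lambda}^{s}$,
    there are a continuous submeasure~$m$ on~$\Lambda$ and $\delta > 0$
    such that $\hat{f} \in W$ whenever
    $m\set{\lambda}{\Delta_{\lambda}(f) > \delta} < \delta$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Fix~$f$ and write $\Delta_{\lambda} = \Delta_{\lambda}(f)$.  By
  Tietze's theorem there are $u_{\lambda},w_{\lambda} \in E$, of norm at
  most~$\Delta_{\lambda}$, such that
  \[
  u_{\lambda}(x) = f(x)_{\lambda} - x_{\lambda}
  \qquad \text{and} \qquad
  w_{\lambda}(x) = f^{-1}(x)_{\lambda} - x_{\lambda}
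  \qquad \text{for $x \in K$.}
  \]
  Choose a continuous retraction~$c_{\lambda}$ of~$\T$ onto
  $[-\Delta_{\lambda},\Delta_{\lambda}]$ and define $v_{\lambda} \in E$
  by $v_{\lambda}(y) = c_{\lambda}(y_{\lambda})$.  This function also has
  norm at most~$\Delta_{\lambda}$.  Set
  $\hat{f} = \sigma(w) \, \sigma'(v) \, \sigma(u)$.

  (i)~If $x \in K$, then $c_{\lambda}$~fixes
  $f(x)_{\lambda} - x_{\lambda}$ for every~$\lambda$.  The three shears
  therefore act in turn as
  \[
  (x,0) \longmapsto (x, \, f(x) - x) \longmapsto (f(x), \, f(x) - x)
  \longmapsto (f(x),0).
  \]

  (ii)~Choose $q \in \cP(A_{\Lambda}^{s})$ such that $q(a) < 1$ implies
  $a \in W$.  Since $A_{\Lambda}$ and~$A_{\Lambda}^{s}$ have the same
  convergent sequences, $r = q \circ \sigma + q \circ \sigma'$ is a
  bounded sequentially continuous seminorm on~$E^{\Lambda}$.  Take $m$
  and $\delta < 1/6$ as provided by Lemma~\ref{lem:dominate} for
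  $\eps = 1/6$; these do not depend on~$f$.  If
  $m\set{\lambda}{\Delta_{\lambda}(f) > \delta} < \delta$, then each of
  $r(u)$,~$r(v)$ and~$r(w)$ is less than~$1/3$.  Hence
  $q(\hat{f}) \leq r(u) + r(v) + r(w) < 1$.
\end{proof}

To apply this to an arbitrary topological group~$G$, we use a form of
Teleman's representation of~$G$ by homeomorphisms~\cite{Teleman}.  For
$p \in \cP(G)$, let
\[
K_{p} = \set{x \in [0,1]^{G}}{\lvert x_{h} - x_{h'} \rvert \leq p(h^{-1}h')
  \text{ for all $h,h' \in G$}}.
\]
This set is closed and non-empty, and $G$~acts on it by homeomorphisms via
$(gx)_{h} = x_{g^{-1}h}$.

\begin{lemma}
  \label{lem:displace}
  For the action on~$K_{p}$ we have $\Delta_{h}(g) = p(h^{-1}gh)$ for all
  $g,h \in G$.
\end{lemma}

\begin{proof}
  If $x \in K_{p}$, then
  $\lvert x_{g^{-1}h} - x_{h} \rvert \leq p(h^{-1}gh)$.  Equality holds
  for the point of~$K_{p}$ given by $x_{k} = p(h^{-1}k)$ for $k \in G$.
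\end{proof}

We shall use the following lemma twice, first with the partition into a
single part and then with the partition into singletons.

\begin{lemma}
  \label{lem:subquotient}
  Let $G$~be a topological group, let $(\cP_{i})_{i \in I}$~be a
  partition of~$\cP(G)$, and put $\Lambda_{i} = \cP_{i} \times G$.
  Suppose that
  \begin{equation}
    m \set{(p,h) \in \Lambda_{i}}{p(h^{-1}gh) > \delta} \longrightarrow 0
    \qquad \text{as $g \to 1$}
    \label{eq:hyp}
  \end{equation}
  for every $i \in I$, every continuous submeasure~$m$ on~$\Lambda_{i}$
  and every $\delta > 0$.  Then $G$~is a subquotient of\/
  $\prod_{i \in I} A_{\Lambda_{i}}^{s}$.
\end{lemma}

\begin{proof}
  Let $G$~act diagonally on
  $K_{i} = \prod_{p \in \cP_{i}} K_{p} \subseteq [0,1]^{\Lambda_{i}}$.  By
  Lemma~\ref{lem:displace}, the displacement of~$g$ in the
  coordinate~$(p,h)$ is~$p(h^{-1}gh)$.  Let $H$~consist of those
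  $(a_{i}) \in \prod_{i} A_{\Lambda_{i}}^{s}$ for which there exists
  $g \in G$ with
  \[
  a_{i}(x,0) = (gx,0) \qquad \text{for all $i \in I$ and $x \in K_{i}$.}
  \]
  This is a subgroup.  An element~$g$ that acts trivially on
  every~$K_{i}$ has $p(g) = 0$ for all $p \in \cP(G)$, and so is the
  identity.  Hence $g$~is determined by~$(a_{i})$, and restriction
  defines a homomorphism $\pi \colon H \to G$.

  Let $p \in \cP_{i}$.  The homeomorphisms that change the
  coordinate~$(p,1)$ of the first factor~$\T^{\Lambda_{i}}$ by less
  than~$1$ at every point form a neighbourhood of the identity
  in~$A_{\Lambda_{i}}$, and hence in~$A_{\Lambda_{i}}^{s}$.  If $a \in H$
  has its $i$th coordinate in this neighbourhood, then $p(\pi(a)) < 1$.
  Thus $\pi$~is continuous.

  For $g \in G$, let $s_{i}(g) \in A_{\Lambda_{i}}$ be the extension that
  Proposition~\ref{prop:extend} assigns to the homeomorphism of~$K_{i}$
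  induced by~$g$, and put $s(g) = (s_{i}(g))_{i \in I}$.  By part~(i) of
  that proposition, $s(g) \in H$ and $\pi(s(g)) = g$, so $\pi$~is
  surjective.  By part~(ii) and~\eqref{eq:hyp}, $s_{i}(g) \to 1$
  in~$A_{\Lambda_{i}}^{s}$ as $g \to 1$, for each~$i$.  Therefore, if
  $W$~is a neighbourhood of the identity in~$H$, then $s^{-1}(W)$~is a
  neighbourhood of the identity in~$G$.  It is contained in~$\pi(W)$, and
  we conclude that $\pi$~is open.
\end{proof}

Our first main theorem shows that, for groups of moderate size, the
products in Arhangel'skii's question are not even needed.

\begin{thm}
  \label{thm:single}
  Let $G$~be a topological group whose character is not submeasurable.
  Then $G$~is a subquotient of~$F(M)$ for some metrizable space~$M$,
  which may be taken to be a topological sum of convergent sequences.
\end{thm}

\begin{proof}
  Put $\Lambda = \cP(G) \times G$.  We verify~\eqref{eq:hyp} for a
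  continuous submeasure~$m$ on~$\Lambda$ and $\delta > 0$.  Let $\cB$~be a
  base at the identity whose cardinality is not submeasurable.  For each
  $\lambda = (p,h)$, choose $V_{\lambda} \in \cB$ such that
  $p(h^{-1}gh) \leq \delta$ for all $g \in V_{\lambda}$.  Let $\eps > 0$.
  Applying Lemma~\ref{lem:small} to the image of~$m$ under
  $\lambda \mapsto V_{\lambda}$, we find a finite
  $\cB_{0} \subseteq \cB$ with
  $m\set{\lambda}{V_{\lambda} \notin \cB_{0}} < \eps$.  If $g$~lies in
  every member of~$\cB_{0}$, then the set appearing in~\eqref{eq:hyp} is
  contained in $\set{\lambda}{V_{\lambda} \notin \cB_{0}}$.  This
  proves~\eqref{eq:hyp}.

  By Lemma~\ref{lem:subquotient}, $G$~is a subquotient
  of~$A_{\Lambda}^{s}$.  By Lemma~\ref{lem:seq}(i) and~(iii), the latter
  is a quotient of~$F(M)$ for a space~$M$ of the required form.
\end{proof}

\section{The variety}
\label{sec:variety}

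We call a topological group~$G$ \emph{balanced in submeasure} if
\begin{equation}
  m \set{\lambda \in \Lambda}{h_{\lambda}^{-1} g h_{\lambda} \notin V}
  \longrightarrow 0 \qquad \text{as $g \to 1$}
  \label{eq:balanced}
\end{equation}
for every family $(h_{\lambda})_{\lambda \in \Lambda}$ in~$G$, every
continuous submeasure~$m$ on~$\Lambda$ and every neighbourhood~$V$ of the
identity.  Passing to the image of~$m$ under
$\lambda \mapsto h_{\lambda}$ shows that this is the same as the condition
displayed in the introduction.  The name is suggested by the balanced (or
SIN) groups, for which the set in~\eqref{eq:balanced} is empty when $g$~is
close to the identity.

\begin{lemma}
  \label{lem:closed}
  The groups that are balanced in submeasure form a variety.
\end{lemma}

\begin{proof}
  The condition is clearly inherited by subgroups.  In a product we may
  assume that $V$~is a basic neighbourhood, restricting only finitely
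  many coordinates.  The set in~\eqref{eq:balanced} is then the union of
  the corresponding sets for those finitely many factors, and we use the
  subadditivity of~$m$.

  Let $\pi \colon H \to G$ be an open continuous surjective homomorphism,
  where $H$~is balanced in submeasure, and let $(h_{\lambda})$,~$m$
  and~$V$ be given for~$G$.  Choose $k_{\lambda} \in H$ with
  $\pi(k_{\lambda}) = h_{\lambda}$.  For $\eps > 0$ there is a
  neighbourhood~$W$ of the identity in~$H$ such that
  $m\set{\lambda}{k_{\lambda}^{-1} k k_{\lambda} \notin \pi^{-1}(V)} < \eps$
  for all $k \in W$.  The submeasure in~\eqref{eq:balanced} is then less
  than~$\eps$ for all~$g$ in the neighbourhood~$\pi(W)$.
\end{proof}

\begin{lemma}
  \label{lem:average}
  Every $g$-sequential group is balanced in submeasure.
\end{lemma}

\begin{proof}
  Let $G$~be $g$-sequential and let $(h_{\lambda})$,~$m$ and~$V$ be given.
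  Choose $p \in \cP(G)$ such that $p(g) < 1$ implies $g \in V$, and set
  \[
  S(g,\eps) = \set{\lambda}{p(h_{\lambda}^{-1} g h_{\lambda}) > \eps},
  \qquad
  q(g) = \inf \set{\eps > 0}{m(S(g,\eps)) \leq \eps}.
  \]
  We have $S(1,\eps) = S(g,1) = \emptyset$, \
  $S(g^{-1},\eps) = S(g,\eps)$ and
  $S(gg',\eps+\eps') \subseteq S(g,\eps) \cup S(g',\eps')$.  Hence $q$~is
  a seminorm.  If $g_{n} \to 1$ and $\eps > 0$, the sets
  $\bigcup_{k \geq n} S(g_{k},\eps)$ decrease to~$\emptyset$, so
  $q(g_{n}) \leq \eps$ for all large~$n$.  Thus $q$~is sequentially
  continuous, and it is continuous by Lemma~\ref{lem:seq}(i).

  If $q(g) < \eps < 1$, there is $\eps' < \eps$ with
  $m(S(g,\eps')) \leq \eps'$.  The set in~\eqref{eq:balanced} is contained
  in $S(g,\eps')$, so its submeasure is less than~$\eps$.
\end{proof}

We now have both halves of the description of~$\V$.

\begin{thm}
  \label{thm:variety}
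  A topological group belongs to the variety~$\V$ generated by the free
  topological groups of metrizable spaces if and only if it is balanced
  in submeasure.
\end{thm}

\begin{proof}
  The generators of~$\V$ are balanced in submeasure by
  Lemmas~\ref{lem:seq}(ii) and~\ref{lem:average}, and hence so are all its
  members by Lemma~\ref{lem:closed}.

  Conversely, let $G$~be balanced in submeasure and partition~$\cP(G)$
  into singletons.  For the part~$\{p\}$, condition~\eqref{eq:hyp} is the
  instance of~\eqref{eq:balanced} with $V = \set{g}{p(g) \leq \delta}$.
  So, by Lemma~\ref{lem:subquotient}, $G$~is a subquotient of a product of
  groups of the form~$A_{\Lambda}^{s}$.  Each of these belongs to~$\V$ by
  Lemma~\ref{lem:seq}.
\end{proof}

It remains to locate the first group that fails the condition.  We give
the symmetric group $\Sym \tau$ the topology of pointwise convergence on
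the discrete set~$\tau$.

\begin{thm}
  \label{thm:threshold}
  For an infinite cardinal~$\tau$, the following are equivalent:
  \begin{enumerate}
  \item $\tau$~is not submeasurable;
  \item every topological group of character at most~$\tau$ belongs
    to~$\V$;
  \item $\Sym \tau$ belongs to~$\V$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Theorem~\ref{thm:single} shows that (i)~implies~(ii), and (ii)~implies
  (iii) since $\Sym\tau$ has character at most~$\tau$.  Suppose that
  $m$~is a non-zero continuous submeasure on~$\tau$ vanishing on
  singletons.  Let $V$~be the stabiliser of~$0$ in $\Sym\tau$ and, for
  $\lambda \in \tau$, choose a permutation~$h_{\lambda}$ taking $0$
  to~$\lambda$.  The set in~\eqref{eq:balanced} is then the set of points
  moved by~$g$.  Every neighbourhood of the identity contains a
  permutation that moves all but finitely many points, and every cofinite
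  set has submeasure $m(\tau) > 0$.  So $\Sym\tau$ is not balanced in
  submeasure, and (iii)~fails by Theorem~\ref{thm:variety}.
\end{proof}

Together with Proposition~\ref{prop:large}, and the fact that the
constructible universe has neither a measurable cardinal nor a proper
inner model, this solves Arhangel'skii's problem.

\begin{cor}
  \label{cor:answer}
  The variety~$\V$ is the class of all topological groups if and only if
  there is no submeasurable cardinal.  In particular,
  \begin{enumerate}
  \item $\V$~is the class of all topological groups if there is no weakly
    inaccessible cardinal, or if the axiom of constructibility holds;
  \item over ZFC, the existence of a topological group outside~$\V$ is
    equiconsistent with the existence of a measurable cardinal. \qed
  \end{enumerate}
\end{cor}

\section{Subgroups}
\label{sec:subgroups}

We turn to Uspenskij's question.  A topological group is a
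\emph{$k$-group}~\cite{Noble} if every homomorphism from it to a
topological group that is continuous on each compact subset is continuous.
A convergent sequence together with its limit is compact, so every
$g$-sequential group is a $k$-group.  We shall construct a group such that
every topological group containing it has an isometric action which is
continuous on compact subsets but is not continuous.

The first step is to build a homogeneous linear order around a
well-ordered sequence.  Let $L = \Q(t_{\alpha} : \alpha \leq \omega_{1})$
be the ordered field obtained by adjoining the
indeterminates~$t_{\alpha}$ in turn, each being greater than every element
of the field generated by its predecessors.  It has
cardinality~$\aleph_{1}$.  Let $D$~be the group of all order-preserving
permutations of~$L$.  By an \emph{open interval} we mean a set~$(c,c')$
with $c < c'$ in~$L$, and $f \in D$ is \emph{supported in} an interval if
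it fixes all points outside it.

\begin{lemma}
  \label{lem:order}
  Let $J$~be an open interval of~$L$.
  \begin{enumerate}
  \item If $x_{1} < \dots < x_{n}$ and $y_{1} < \dots < y_{n}$ lie
    in~$J$, there is $f \in D$ supported in~$J$ with $f(x_{i}) = y_{i}$
    for all~$i$.
  \item There is a strictly increasing sequence
    $(x_{\alpha})_{\alpha < \omega_{1}}$ in~$J$ that has no least upper
    bound in~$L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(i), take a piecewise affine map.  For~(ii), let $J = (c,c')$, put
  $\eta = (c'-c)/t_{\omega_{1}}$ and set
  $x_{\alpha} = c + \eta t_{\alpha}$.  Since
  $x_{\alpha} + \eta < x_{\alpha+1}$ for all~$\alpha$, if $y$~is an upper
  bound of the sequence then so is~$y - \eta$.
\end{proof}

Give~$D$ the topology in which the pointwise stabilisers~$D_{S}$ of the
finite sets $S \subseteq L$ form a base at the identity.  For $x \in L$,
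let $e_{x} \colon L \to \R$ be the characteristic function of
$\set{y}{y \geq x}$, and let $Z$~be the real linear span of these
functions with the supremum norm.  The group~$D$ acts on~$Z$ by linear
isometries, with $f \cdot e_{x} = e_{f(x)}$.  Each vector is fixed by an
open subgroup, so the action is jointly continuous.  Hence
\[
G_{L} = Z \rtimes D
\]
is a topological group under the product topology.  It has
weight~$\aleph_{1}$, because $Z$~is a metric space of density~$\aleph_{1}$
and $D$~is a subspace of~$L^{L}$ with $L$~discrete.

For the next two results we make the following assumption:
\begin{quote}
  $(\ast)$\quad $\phi \colon G_{L} \to U$ is a continuous homomorphism of
  topological groups, and some neighbourhood of the identity in~$U$
  contains no~$\phi(v)$ with $v \in Z$ and $\norm{v} = 1$.
\end{quote}
We fix $p \in \cP(U)$ such that $p(\phi(v)) = 1$ whenever $\norm{v} = 1$,
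and write $d(z,z') = p(z^{-1}z')$.  This is a continuous left-invariant
pseudometric on~$U$.  We first show that $d$~detects the order on some
interval.  The exchange of signs in the proof is the step taken from
Raynaud~\cite{Raynaud}.

\begin{lemma}
  \label{lem:detect}
  Assume~$(\ast)$.  There are an open interval~$J$, a number
  $\gamma > 0$ and elements $a_{x},b_{x} \in U$, for $x \in J$, with the
  following properties.
  \begin{enumerate}
  \item If $f \in D$ is supported in~$J$ and $x,y \in J$ satisfy
    $x < y < f(x)$, then
    \[
    \lvert d(b_{y},\phi(f)a_{x}) - d(b_{y},a_{x}) \rvert \geq \gamma.
    \]
  \item For each $z \in U$ and $\eps > 0$ there is a finite
    $S \subseteq L$ such that
    $\lvert d(z,a_{x}) - d(z,a_{x'}) \rvert \leq \eps$ whenever $x < x'$
    lie in~$J$ and $[x,x'] \cap S = \emptyset$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N = p \circ \phi$, a continuous seminorm on~$G_{L}$.  Choose a
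  positive integer~$k$ such that $N(v) \leq 1/2$ for all $v \in Z$ with
  $\norm{v} \leq 1/k$, and set $\gamma = 1/(12k^{2})$.  Next choose a
  finite $S_{0} \subseteq L$ such that $N(f) \leq \gamma$ for all
  $f \in D_{S_{0}}$, and points $c_{0} < c_{1} < \dots < c_{2k+1}$ lying
  above~$S_{0}$.  For a sequence of signs $s \in \{1,-1\}^{2k}$, put
  \[
  v_{s} = \frac{1}{k} \sum_{i=1}^{2k} s_{i} e_{c_{i}}.
  \]
  The norm of~$v_{s}$ is $1/k$ times the largest absolute value of an
  initial partial sum of~$s$.  Thus $N(v_{s}) \leq 1/2$ if the signs
  alternate, while $N(v_{s}) = 1$ if $s$~consists of $k$~plus signs
  followed by $k$~minus signs.  We can pass from the first of these
  sequences to the second by at most~$k^{2}$ exchanges of adjacent unequal
  signs.  Hence there are $s$ and~$j$, with $s_{j} = 1$ and
  $s_{j+1} = -1$, such that the sequence~$s'$ obtained by exchanging these
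  two signs satisfies
  \[
  \lvert N(v_{s}) - N(v_{s'}) \rvert \geq \frac{1}{2k^{2}} = 6\gamma.
  \]
  Let $J = (c_{j-1},c_{j+2})$ and, for $x \in J$, define
  \[
  w = \frac{1}{k} \sum_{i \neq j,j+1} s_{i} e_{c_{i}}, \qquad
  a_{x} = \phi(w + e_{x}/k), \qquad b_{x} = \phi(e_{x}/k).
  \]
  An element $f \in D$ supported in~$J$ fixes~$w$ and belongs
  to~$D_{S_{0}}$.  It therefore satisfies
  \begin{equation}
    N(f) \leq \gamma \qquad \text{and} \qquad
    \phi(f) \, a_{x} \, \phi(f)^{-1} = a_{f(x)} \quad \text{for $x \in J$.}
    \label{eq:conj}
  \end{equation}

  (i)~Put $\theta(x,y) = d(b_{y},a_{x}) = N(w + (e_{x} - e_{y})/k)$.  Then
  $\theta(c_{j},c_{j+1}) = N(v_{s})$ and
  $\theta(c_{j+1},c_{j}) = N(v_{s'})$.  Conjugation by~$f$ changes the
  value of~$N$ by at most~$2N(f)$, so
  $\lvert \theta(f(x),f(y)) - \theta(x,y) \rvert \leq 2\gamma$ for all~$f$
  supported in~$J$.  By Lemma~\ref{lem:order}(i), it follows that
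  $\theta(x,y)$~is within~$2\gamma$ of~$N(v_{s})$ when $x < y$, and
  within~$2\gamma$ of~$N(v_{s'})$ when $x > y$.  If now $x < y < f(x)$,
  we obtain
  \[
  \lvert d(b_{y},a_{f(x)}) - d(b_{y},a_{x}) \rvert \geq 2\gamma.
  \]
  By~\eqref{eq:conj}, $d(a_{f(x)},\phi(f)a_{x}) = N(f) \leq \gamma$, and
  (i)~follows.

  (ii)~By continuity there is a finite~$S$ such that
  $p(z^{-1}\phi(f)z) + N(f) \leq \eps$ for all $f \in D_{S}$.  If
  $[x,x'] \subseteq J \setminus S$, then $x$~and~$x'$ lie in an open
  interval contained in $J \setminus S$.  Choose~$f$ supported in that
  interval with $f(x) = x'$.  Then $f \in D_{S}$ and, by~\eqref{eq:conj},
  \[
  z^{-1} a_{x'} = (z^{-1}\phi(f)z) \, (z^{-1}a_{x}) \, \phi(f)^{-1}.
  \]
  Hence $p(z^{-1}a_{x'})$ and $p(z^{-1}a_{x})$ differ by at most~$\eps$.
\end{proof}

\begin{prop}
  \label{prop:not-k}
  If\/ $(\ast)$~holds, then $U$~is not a $k$-group.
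\end{prop}

\begin{proof}
  Take $J$,~$\gamma$, $a_{x}$ and~$b_{x}$ from Lemma~\ref{lem:detect}, and
  a sequence $(x_{\alpha})_{\alpha < \omega_{1}}$ in~$J$ as in
  Lemma~\ref{lem:order}(ii).  Given a finite $S \subseteq L$,
  choose~$\alpha$ so that $x_{\alpha}$~exceeds every element of~$S$ that
  is not an upper bound of the sequence.  Since there is no least upper
  bound, we can then choose an upper bound~$c$ such that
  \begin{equation}
    [x_{\alpha},c] \subseteq J \setminus S.
    \label{eq:gap}
  \end{equation}
  In view of Lemma~\ref{lem:detect}(ii), this shows that the limit
  \[
  \xi(z) = \lim_{\alpha \to \omega_{1}} d(z,a_{x_{\alpha}})
  \]
  exists for every $z \in U$.  The function~$\xi$ is bounded, and it is
  continuous since $\lvert \xi(z) - \xi(z') \rvert \leq d(z,z')$.  The
  group~$U$ acts isometrically on~$\ell^{\infty}(U)$ by left translation,
  and
  \begin{equation}
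    (g\xi)(z) = \xi(g^{-1}z)
    = \lim_{\alpha \to \omega_{1}} d(z,ga_{x_{\alpha}}).
    \label{eq:translate}
  \end{equation}

  We claim first that $g \mapsto g\xi$ is norm continuous on each compact
  set $C \subseteq U$.  Let $\eps > 0$.  For each~$\alpha$, the compact
  set~$Ca_{x_{\alpha}}$ is covered by finitely many sets of $d$-diameter
  at most~$\eps$.  As $\omega_{1}$~has uncountable cofinality, there is
  an integer~$n$ such that $n$~sets suffice for unboundedly many~$\alpha$.
  Given $g_{0},g_{1},\dots,g_{n} \in C$, there is consequently a pair
  $i < j$ such that
  $d(g_{i}a_{x_{\alpha}},g_{j}a_{x_{\alpha}}) \leq \eps$ for unboundedly
  many~$\alpha$.  By~\eqref{eq:translate},
  $\norm{g_{i}\xi - g_{j}\xi} \leq \eps$.  Thus $C\xi$~is totally bounded
  in~$\ell^{\infty}(U)$.  Its norm closure is compact, and so on this
  closure the norm topology agrees with the coarser Hausdorff topology of
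  pointwise convergence.  The map $g \mapsto g\xi$ is continuous for the
  latter topology because $\xi$~is continuous.  This proves the claim.

  We claim secondly that $g \mapsto g\xi$ is not norm continuous on~$U$.
  Let $S \subseteq L$ be finite, take $\alpha$ and~$c$ as
  in~\eqref{eq:gap}, and let $y < c$ be another upper bound of the
  sequence.  By Lemma~\ref{lem:order}(i) there is $f \in D$ supported
  in~$(x_{\alpha},c)$ with $f(x_{\alpha+1}) = y$.  Then $f \in D_{S}$, and
  $x_{\beta} < y < f(x_{\beta})$ for all $\beta > \alpha+1$.
  Lemma~\ref{lem:detect}(i) and~\eqref{eq:translate} give
  \[
  \norm{\phi(f)\xi - \xi} \geq
  \lvert (\phi(f)\xi)(b_{y}) - \xi(b_{y}) \rvert \geq \gamma.
  \]
  The subgroups~$D_{S}$ form a base at the identity of~$D$ and $\phi$~is
  continuous, so the second claim follows.

  Finally, the action defines a homomorphism~$\rho$ from~$U$ to the
  isometry group of the metric space~$U\xi$, which is a topological group
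  under pointwise convergence.  If $C \subseteq U$ is compact and
  $h \in U$, the first claim applied to~$Ch$ shows that
  $g \mapsto g(h\xi)$ is continuous on~$C$.  Hence $\rho$~is continuous on
  compact sets.  By the second claim, it is not continuous.
\end{proof}

The proposition yields a negative answer to Uspenskij's question, with no
assumption about large cardinals.

\begin{thm}
  \label{thm:subgroup}
  The group~$G_{L}$ has weight~$\aleph_{1}$ and is a subquotient of a
  $g$-sequential group, but it is not isomorphic, as a topological group,
  to a subgroup of any product of $k$-groups.  In particular, it is not a
  subgroup of any $g$-sequential group.
\end{thm}

\begin{proof}
  We have already computed the weight.  By Proposition~\ref{prop:large},
  Theorem~\ref{thm:single} and Lemma~\ref{lem:seq}(ii), $G_{L}$~is a
  subquotient of a $g$-sequential group.

  Suppose that $G_{L}$~is a subgroup of a product of $k$-groups.  The unit
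  sphere of~$Z$ is closed in~$G_{L}$ and does not contain the identity, so
  it is disjoint from some basic neighbourhood of the identity in the
  product.  The projection of~$G_{L}$ to a suitable finite subproduct~$U$
  therefore satisfies~$(\ast)$.  However, $U$~is a $k$-group: a
  homomorphism on~$U$ that is continuous on compact sets is continuous on
  each of the finitely many factors, and hence on~$U$.  This contradicts
  Proposition~\ref{prop:not-k}.
\end{proof}

The weight is as small as possible, since a group of countable weight is
metrizable and so is itself $g$-sequential.

\end{document}
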